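\documentclass[10pt, twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bPr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nn}{\nonumber}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Common Information and the Round Complexity of Key Agreement
with Bounded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals, each with $n$ bits of memory, wish to agree on a secret key
by streaming messages past an eavesdropper who has $m$ bits of memory.
Dodis, Quach and Wichs showed that about $m/n^2$ rounds suffice, and left a
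polynomial gap between this figure and their lower bound. We close the gap
up to logarithmic factors: every secure protocol needs
$\Omega\big(m/(n^2\log^6 m)\big)$ rounds, however long its messages are.
The bound follows from a statement about common information. For any
$R$-round protocol, a streaming observer with about $Rn^2$ bits of memory
can maintain a random variable given which the states of the terminals are
almost independent. The observer must repeatedly compress her memory, and
compression creates dependence. We control this by a small append-only
record that imitates an interactive communication.
\end{abstract}

\section{Introduction}
Consider two terminals that share no secret and talk over a public channel.
They cannot agree on a key that is hidden from an eavesdropper who records
the whole conversation \cite{Mau93,AhlCsi93}. In the bounded storage model
of Maurer \cite{Mau92} the eavesdropper has only $m$ bits of memory, and
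unconditional secrecy becomes possible. Cachin and Maurer \cite{CacMau97}
generated a key with terminals that store $n\approx\sqrt m$ bits.
Dziembowski and Maurer \cite{DziMau04} proved this to be optimal when there
is a single long transmission.

Dodis, Quach and Wichs \cite{DQW23} observed that the last result does not
cover terminals that exchange long streams in many rounds. They gave a
protocol for a much larger $m$ that uses $\lceil m/n^2\rceil$ rounds, up
to factors polynomial in $\log m$ and in the security parameter. They also
proved that the number of rounds must grow with $m$, but their lower bound
grows no faster than $(m/n^2)^{1/2}$. Later work showed how one-way
functions circumvent such bounds \cite{BCEQ24}. To our knowledge, the
following question has remained open:\\
{\it How many rounds are needed for unconditionally secure key agreement
with memory $n$ against an eavesdropper with memory $m$?}

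We show that the answer is $m/n^2$, up to logarithmic factors. The bound
holds for protocols with error, for keys of any length, and for messages of
any length. Our eavesdropper is herself a streaming algorithm.

Our viewpoint resembles that of Tyagi \cite{Tya13}, who showed that generating a
key of maximum rate is equivalent to generating common randomness that
renders the observations conditionally independent. His analysis
distinguishes an arbitrary variable with this property, as in Wyner's
common information \cite{Wyn75}, from one that is built by interactive
communication. The same distinction is the obstacle here. The
eavesdropper's memory must render the two states independent, and it has
ceased to be an interactive communication because it has been compressed.
Our main contribution is a way to restore enough of the interactive
structure at a small cost in memory.

Several tools are borrowed. Storing simulated copies of a terminal is the
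attack of \cite{DziMau04}, and repeating such an attack round by round is
the approach of \cite{DQW23}. Our dyadic schedule is the merge-and-reduce
method \cite{BenSax80}. The rule by which the record grows is an
information increment argument, akin to those of \cite{TTV09,JetPie14}.
Lemma \ref{l:reject} uses rejection sampling as in \cite{HJMR10}.

The model is described in the next section, and the idea of the proof in
Section \ref{s:idea}. Section \ref{s:res} contains the results and their
proofs. The final section discusses what remains open.

\noindent{\it Notation.} All random variables (rvs) are finite-valued.
Entropy, divergence and mutual information $I(X\wedge Y)$ are in nats,
while $\log$ is to the base $2$. We write $Qg$ for the expectation of $g$
under a law $Q$. For a stochastic kernel $K$, we write $QK$ for the output
law and $Kg$ for the conditional expectation of $g$ given the input. An rv
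is \emph{generated from} $S$ if it is a function of $S$ and of fresh
randomness. The letter $C$ denotes absolute constants that may change from
line to line.

\section{Streaming Protocols, Eavesdroppers and Secret Keys}
The terminals, Alice and Bob, have states $A_j,B_j\in\{0,1\}^n$ after round
$j$. The initial states $A_0,B_0$ are constants.

\begin{definition}
An \emph{$R$-round protocol with memory $n$} names a sender for each round
$j=1,\dots,R$. The sender generates a finite binary string, and its own new
state, from its old state. The receiver reads the string once, bit by bit,
and after each bit updates its $n$-bit state by a randomized map. At the
end, keys $K_A$ and $K_B$ are generated from $A_R$ and $B_R$, respectively.
\end{definition}

\begin{definition}
An \emph{eavesdropper with memory $m$} reads all the strings once, bit by
bit. After each bit, and at the end of each round, she updates an $m$-bit
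state by a randomized map. Her guess $K_E$ is generated from her final
state.
\end{definition}

All these maps are arbitrary and may depend on the position in the
conversation. We do not restrict the memory used by a sender while it
composes a message, which only strengthens a lower bound.

\begin{definition}
A protocol is \emph{$(\ep,p)$-secure against memory $m$} if
$\bPr{K_A\neq K_B}\le\ep$, and $\bPr{K_E=K_A}\le p$ for every eavesdropper
with memory $m$.
\end{definition}

\section{Relation between Storage and Common Information}\label{s:idea}
For any rvs $X,Y,F$,
\begin{align}\nn
&I(X\wedge Y\mid F)-I(X\wedge Y)\\\label{e:decomp}
&\qquad=I(F\wedge X,Y)-I(F\wedge X)-I(F\wedge Y).
\end{align}
This is the decomposition behind \cite[Lemma 7]{Tya13}. If $F$ is an
interactive communication, the right side is at most zero
\cite[Lemma 5]{Tya13}, because each message depends on one side only. So
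the full transcript renders the two states independent. An eavesdropper who
holds any rv with this property can guess the key.

The transcript is too long to store. Storing $m/n$ simulated copies of one
terminal leaves a conditional mutual information of about $n^2/m$. One can
repeat this in each round, pretending every time that the states are
exactly independent. Each pretence costs $\sqrt{n^2/m}$ in total variation,
and adding up these costs accounts for only $\sqrt{m/n^2}$ rounds. We need
their squares to add instead.

The difficulty is that (\ref{e:decomp}) can be positive for a compressed
transcript. If the terminals announce two independent bits and the
eavesdropper keeps only their sum, she has made the bits dependent. Each
pretence can therefore shift the joint law of states held \emph{long ago},
and these shifts could all point the same way.

To prevent this we attach to a pair of old states an \emph{archive}, to
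which the eavesdropper appends every short string that is informative about
either state. The archive stays small, since there is little to learn. When
Alice speaks, nothing new is learned about Bob's old state, and what was
already known about it is invisible to short strings. Hence the archive
grows almost as an interactive communication does, one side at a time. The
following notion makes this precise. A parameter $\theta>0$ is fixed
throughout.

\begin{definition}\label{d:sat}
Let $W$ be a function of $S$. We say that $W$ is \emph{saturated for $Y$ in
$S$} if
$$I(\sigma\wedge Y\mid W)\le\theta\lambda$$
for every integer $\lambda\ge1$ and every $\{0,1\}^\lambda$-valued rv
$\sigma$ generated from $S$.
\end{definition}

Saturation depends only on the law of $(Y,S)$. It is inherited by any $S'$
that determines $W$ and is conditionally independent of $Y$ given $S$.

\section{Main Results}\label{s:res}
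\begin{theorem}\label{t:ci}
There is an absolute constant $c$ with the following property. For every
$R$-round protocol with memory $n$ and every $0<\delta<1$, there is an
eavesdropper with memory at most
\begin{align}\label{e:mem}
c\,Rn^2\,\delta^{-2}\log^6(2Rn/\delta)
\end{align}
whose final state $E$ satisfies the following. The law of $(A_R,B_R,E)$ is
within total variation distance $\delta$ of a law under which $A_R$ and
$B_R$ are conditionally independent given $E$.
\end{theorem}

\begin{theorem}\label{t:key}
If $\bPr{K_A\neq K_B}\le\ep$, then an eavesdropper with memory
(\ref{e:mem}) attains $\bPr{K_E=K_A}\ge1-\ep-2\delta$.
\end{theorem}

\begin{corollary}
Fix $\ep,p$ with $\ep+p<1$. Every protocol with memory $n$ that is
$(\ep,p)$-secure against memory $m\geq 2$ has
$$R=\Omega\left(\frac{m}{n^2\log^6m}\right).$$
\end{corollary}

\begin{remark*}
Together with the protocol of \cite{DQW23}, this determines the number of
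rounds up to factors polynomial in $\log m$ and in the security parameter.
That protocol is not used in our proofs.
\end{remark*}

The proofs rely on four lemmas, which are proved in the Appendix. The first
is the argument of \cite{DziMau04}.

\begin{lemma}\label{l:copies}
If $Y,Y_1,\dots,Y_s$ are exchangeable given $(X,W)$, then for some
$0\le i<s$,
$$I(X\wedge Y\mid W,Y_1,\dots,Y_i)\le H(X)/s.$$
\end{lemma}

\begin{lemma}\label{l:reject}
Let $W$ be saturated for $Y$ in $S$, and let $Z$ be generated from $S$.
Suppose that $\bPr{Z=z\mid S}\le2^\lambda\nu(z\mid W)$ for all $z$, where
$\nu$ is a conditional pmf and $\lambda\ge1$ is an integer. Then
$I(Z\wedge Y\mid W)\le4\theta\lambda$.
\end{lemma}

We call a law $Q'$ \emph{$z$-close to} $Q$ if
\begin{align}\label{e:close}
|Q'g-Qg|\le2\sqrt{z\,Qg^2}+z\quad\text{whenever }|g|\le1.
\end{align}

\begin{lemma}\label{l:hell}
If $D(Q\|Q')\le z$, then each of $Q,Q'$ is $z$-close to the other.
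\end{lemma}

Next, let $K$ be a kernel from $\omega$ to $\omega'$ that \emph{retains its
input}, i.e., $\omega$ is a fixed function of $\omega'$. For a law $Q$ of
$\omega'$, define
\begin{align}\label{e:kappa}
\kappa(Q,K)=\sup_{0\le\phi\le1}
Q\big[\phi(\omega')-\ln(Ke^{\phi})(\omega)\big].
\end{align}
This is the Donsker--Varadhan formula \cite{DonVar83} for conditional
divergence, restricted to bounded functions.

\begin{lemma}\label{l:kappa}
The following hold.
\begin{enumerate}
\item[(a)] $\kappa(PK,K)=0$ for every law $P$ of $\omega$.
\item[(b)] If $Q'$ is $z$-close to $Q$, then
$$\sqrt{\kappa(Q',K)}\le\sqrt{\kappa(Q,K)}+4\sqrt z.$$
\item[(c)] Let $K_1:\omega\to\omega'$ and $K_2:\omega'\to\omega''$ retain
their inputs. If $Q$ is a law of $\omega''$ with $\omega'$-marginal $Q_1$,
then
$$\kappa(Q,K_1K_2)\le\kappa(Q_1,K_1)+\kappa(Q,K_2).$$
\item[(d)] If a kernel $G$ acts on $\omega'$ and its output still
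determines $\omega$, then $\kappa(QG,KG)\le\kappa(Q,K)$.
\end{enumerate}
\end{lemma}

\subsection{Construction of the eavesdropper}
By adding idle rounds, which at most doubles $R$, assume that $R=2^L$. Fix
an integer $s\ge2$, and put
\begin{align}\nn
\theta&=1/s,& N&=n(L+2),\\\nn
T&=N+1+\lceil\log s\rceil,&\Lambda&=\log(4sT).
\end{align}

The \emph{blocks} are the interval $(0,R]$ and, recursively, the two halves
of each block of length more than one. For a block $D=(u,v]$, let $U(D)$ be
the set of left endpoints of the blocks containing $D$, including $D$
itself. The \emph{entry state} of $D$ is $(\bA,\bB,E)$, where
$\bA=(A_j)_{j\in U(D)}$, $\bB=(B_j)_{j\in U(D)}$, and $E$ is the
eavesdropper's memory before she processes $D$. The \emph{exit state} is
defined likewise, with $U(D)\cup\{v\}$ and her memory after she has
processed $D$. The tuples $\bA,\bB$ serve only for the analysis, and each
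has at most $N$ bits.

Her exit memory will consist of three parts: her entry memory, strings
appended to the archives that were open on entry, and a new \emph{summary}
$\Sigma_D$. All lengths are fixed in advance. Thus the kernel $K_D$ from
the entry state to the exit state, which describes the actual protocol and
the actual eavesdropper, retains its input.

Along with the eavesdropper we define \emph{ideal laws} $Q_D^-$ and $Q_D^+$
of the entry and exit states. Under both, $\bA$ and $\bB$ are independent
given $E$. For a law $P$ of $(\bA,\bB,E)$, let
$$\Pi P=P_E\,P_{\bA|E}\,P_{\bB|E}.$$
Then $D(P\|\Pi P)=I(\bA\wedge\bB\mid E)$, and $\Pi$ preserves the laws of
$(\bA,E)$ and of $(\bB,E)$. For $D=(0,R]$, the law $Q_D^-$ is the point
mass at $(A_0,B_0)$ and the empty memory. The eavesdropper's maps are
chosen using the ideal laws, and are arbitrary on states of ideal
probability zero.

\emph{A single round $D$.} Suppose that Alice sends; otherwise exchange the
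roles. Let the entry state have law $Q_D^-$.
\begin{enumerate}
\item The eavesdropper draws $i$ independent copies of $\bB$ from
$Q_D^-(\cdot\mid E)$. Starting from the latest state in each copy, she runs
Bob's receiving algorithm on Alice's stream. The $i$ extended tuples form
$\Sigma_D$. Given $E$, Alice's extended tuple and the stream, the copies
and Bob's own extended tuple are i.i.d. By Lemma \ref{l:copies}, we can fix
$i<s$ so that the two extended tuples have mutual information at most
$\theta N$ given $(E,\Sigma_D)$.
\item She updates each open archive in turn. An archive has two
\emph{subjects} $a,b$ and a \emph{base}, specified below. Let $W$ denote
the base together with the current contents. If $W$ is not saturated for
$a$ or for $b$ in her current memory, she generates a string that violates
Definition \ref{d:sat} and appends it. She repeats this until $W$ is
saturated for both.
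\end{enumerate}
The rules in step 2 depend only on laws, so the lengths of the strings are
deterministic. The strings are generated from $(E,\Sigma_D)$, so they do
not change the mutual information in step 1. We set
$Q_D^+=\Pi(Q_D^-K_D)$, and obtain
\begin{align}\label{e:leaf}
D(Q_D^-K_D\,\|\,Q_D^+)\le\theta N.
\end{align}

\emph{A longer block $D$, with halves $D'$ and $D''$.}
\begin{enumerate}
\item She processes $D'$, with $Q_{D'}^-=Q_D^-$.
\item She opens an empty archive. If $(\bA,\bB,E)$ is the entry state of
$D''$, its subjects are $a=\bA$ and $b=\bB$, and its base is $E$. She then
processes $D''$, with $Q_{D''}^-=Q_{D'}^+$.
\item Let $\bA,\bB$ now be the tuples indexed by $U(D)\cup\{v\}$. She draws
$i$ independent copies of $\bB$ from its conditional law under $Q_{D''}^+$
given her memory. These form $\Sigma_D$. She then erases $\Sigma_{D'}$,
$\Sigma_{D''}$ and the archive opened in step 2.
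\end{enumerate}
Let $G_D$ be the kernel of step 3, so that $K_D=K_{D'}K_{D''}G_D$. Set
$Q_D^+=\Pi(Q_{D''}^+G_D)$. Apply Lemma \ref{l:copies}, conditioning on the
part of the old memory that is kept. It gives $i<s$ for which
\begin{align}\label{e:reduce}
D(Q_{D''}^+G_D\,\|\,Q_D^+)\le\theta N.
\end{align}

We record three properties of the archive opened in step 2.

\noindent(P1) Once a string has been appended, the laws of $(a,W)$ and
$(b,W)$, with $W$ ending at that string, do not change until the archive is
erased. Indeed, the kernels leave $a,b,W$ untouched, and $\Pi$ preserves
both laws. The same is true of the empty archive.

\noindent(P2) Under the ideal laws, $W$ is saturated for $a$ and for $b$ in
the memory on entry to each round of $D''$ and on exit from $D''$. This is
trivial when the archive is opened, since $W$ is then the whole memory. It
is restored in every round. Every other operation either applies $\Pi$ or
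generates the new memory from the old one, and so preserves it.

\noindent(P3) The contents never exceed $2Ns$ bits. A string of $\lambda$
bits increases $I(a\wedge W)+I(b\wedge W)$ by more than $\theta\lambda$,
and this sum is at most $2N$. In particular, each update terminates.

A summary has at most $Ns$ bits. At any time at most $L$ archives and $L+2$
summaries are stored, and the bases are already part of this memory. Hence
the eavesdropper uses at most
\begin{align}\label{e:total}
(3L+2)Ns\quad\text{bits.}
\end{align}

\subsection{The drift of old states}
The next lemma is the heart of the proof. The ideal law of the entry state
of $D''$ is altered by every application of $\Pi$ inside $D''$. The
triangle inequality would bound the total effect by a quantity of order
$k^2\theta N$ for a block of $k$ rounds. The archive makes it linear in
$k$.

\begin{lemma}\label{l:drift}
There is an absolute constant $C_0\geq1$ such that, with
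$\gamma=C_0\theta T\Lambda$, the following holds. If $D''$ is the second
half of a block and has $k$ rounds, then the law of its entry state under
$Q_{D''}^+$ is $k\gamma$-close to $Q_{D''}^-$.
\end{lemma}

\noindent{\it Proof.} Consider the archive opened just before $D''$. Let
$W_t$ be its base and contents after $t$ rounds of $D''$. The entry state
of $D''$ is $(a,b,W_0)$. Let $\alpha_t$ and $\beta_t$ be the conditional
pmfs of $a$ and of $b$ given $W_t$. By (P1) they can be computed under
$Q_{D''}^+$, and so they are martingales with respect to
$W_0,\dots,W_k$. Below, $\bE$ averages over $W_k$, and $\sum$ without an
index runs over the values of $a$ and $b$.

Fix $\psi=\psi(a,b,W_0)$ with $|\psi|\le1$. Define
\begin{align}\nn
\pi_tg&=\bE\sum\alpha_t(a)\beta_t(b)\,g,\\\nn
\cT_t(g)&=\bE\sum(\alpha_t-\alpha_{t-1})(a)\,(\beta_t-\beta_{t-1})(b)\,g.
\end{align}
Since $a$ and $b$ are independent given $W_0$ under $Q_{D''}^-$, we have
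$\pi_0=Q_{D''}^-$. Put $\rho=\pi_0\psi^2$. By the martingale property, for
$g=g(a,b,W_0)$,
\begin{align}\label{e:tele}
\pi_kg-\pi_0g=\sum_{t=1}^k\cT_t(g).
\end{align}

Let $\tau=\theta2^{-N}$, $\hat\alpha_t=\alpha_t+\tau$ and
$\hat\beta_t=\beta_t+\tau$. These take values in $[\tau,2]$, have total
mass at most $1+\theta$, and $2/\tau\le2^T$. With
$\Phi(x',x)=x'\ln(x'/x)-x'+x\ge0$, set
\begin{align}\nn
V_t^A&=\bE\sum\Phi\big(\hat\alpha_t(a),\hat\alpha_{t-1}(a)\big)\,
\beta_t(b)\,\psi^2,\\\nn
V_t^B&=\bE\sum\alpha_t(a)\,
\Phi\big(\hat\beta_t(b),\hat\beta_{t-1}(b)\big)\,\psi^2,
\end{align}
and let $V_t=V_t^A+V_t^B$ and $V=V_1+\dots+V_k$.
\vspace{0.2cm}

\noindent\textbf{Claim 1:} If $g=g(a,b,W_{t-1})$ and $|g|\le|\psi|$, then
\begin{align}\nn
|\cT_t(g)|\le C\sqrt{\theta\Lambda V_t}+C\theta T.
\end{align}

\noindent\emph{Proof.} By symmetry, let Alice be the sender in round $t$.
We work under the ideal entry law of this round followed by its kernel.
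Given the entry memory, $b$ is independent of Alice's stream, and hence of
the exit memory. So, by (P2), the \emph{old} value $W_{t-1}$ is saturated
for $b$ in the exit memory.

Let $Z$ be generated from $W_t$, with
$\bPr{Z=z\mid W_t}\le2^\lambda\nu(z\mid W_{t-1})$. Lemmas \ref{l:reject}
and \ref{l:hell} give, for $|f|\le1$,
\begin{align}\nn
&\Big|\bE\sum_{z,b}\bPr{Z=z\mid W_t}(\beta_t-\beta_{t-1})(b)\,
f(z,b,W_{t-1})\Big|\\\label{e:basic}
&\qquad\le4\sqrt{\theta\lambda M}+4\theta\lambda,
\end{align}
where $M=\bE\sum_{z,b}\bPr{Z=z\mid W_t}\beta_t(b)f^2$.

Write $x=\hat\alpha_{t-1}(a)$ and $x'=\hat\alpha_t(a)$. Partition the
values of $a$ into the classes
\begin{align}\nn
J_0&=\{x'\le2x\},\\\nn
J_i&=\{2^{2^{i-1}}<x'/x\le2^{2^i}\},\quad1\le i\le\lceil\log T\rceil.
\end{align}
Let $\cT_{t,i}$ and $V_{t,i}$ be the contributions of $J_i$ to $\cT_t(g)$
and $V_t^A$.

For $i\ge1$, let $Z=a$ with probability $x'-x$ for each $a\in J_i$, and let
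$Z=*$ otherwise. Take $\nu(a)=x/4$, with the remaining mass on $*$. Then
$\lambda=2^i+2$ is admissible. Take $f=g$, with $f=0$ at $*$. The
inequality $(r+1)\ln r\ge2(r-1)$ for $r\ge1$ gives
$$\Phi(x',x)\ge\tfrac12(x'-x)\ln(x'/x)\ge2^i(x'-x)/6$$
on $J_i$. Thus $M\le6\cdot2^{-i}V_{t,i}$, and (\ref{e:basic}) yields
\begin{align}\label{e:big}
|\cT_{t,i}|\le C\sqrt{\theta V_{t,i}}+C\theta2^i.
\end{align}

For $i=0$, let $w(a)=(x'-x)/x\in[-1,1]$ on $J_0$, and $w(a)=0$ elsewhere.
Round $w$ toward zero to a multiple $\tilde w$ of $\theta$. Let
$Z=(a,\tilde w(a))$ with probability $x/2$ for each $a$, and let $Z=*$
otherwise. Let $\nu$ give mass $x/(4(2s+1))$ to each of the $2s+1$ possible
pairs with first entry $a$, and the remaining mass to $*$. Then
$\lambda=\lceil\log6s\rceil$ is admissible. Take $f=\tilde wg$, with $f=0$
at $*$. On $J_0$ we have $\Phi(x',x)\ge xw^2/3$, so that
$M\le\frac32V_{t,0}$. The rounding changes $\cT_{t,0}$ by at most
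$4\theta$. Hence (\ref{e:basic}) yields
\begin{align}\label{e:small}
|\cT_{t,0}|\le C\sqrt{\theta\Lambda V_{t,0}}+C\theta T.
\end{align}
There are $O(\Lambda)$ classes, and $\sum_i2^i\le4T$. The claim follows
from (\ref{e:big}), (\ref{e:small}) and the Cauchy--Schwarz inequality.
\vspace{0.2cm}

Summing Claim 1 over $t$, for any functions $g_t=g_t(a,b,W_{t-1})$ with
$|g_t|\le|\psi|$ we get
\begin{align}\label{e:sum}
\sum_{t=1}^k|\cT_t(g_t)|\le C\sqrt{k\theta\Lambda V}+Ck\theta T.
\end{align}

\noindent\textbf{Claim 2:} $V\le CT\rho+CkT^2\theta\Lambda$.

\noindent\emph{Proof.} Let $h(x)=x\ln(2e/x)$. On $[\tau,2]$ we have
$0\le h(x)\le(T+1)x$ and $0\le h'(x)\le T$. Moreover,
$$h(x')=h(x)+h'(x)(x'-x)-\Phi(x',x).$$
Define $\Gamma_t=\bE\sum h(\hat\alpha_t(a))\,\beta_t(b)\,\psi^2$. Expand
$h(\hat\alpha_t)$ about $\hat\alpha_{t-1}$. Terms containing exactly one
martingale increment have mean zero, so
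$$\Gamma_t-\Gamma_{t-1}
=\cT_t\big(h'(\hat\alpha_{t-1})\psi^2\big)-V_t^A.$$
Now $\Gamma_k\ge0$ and $\Gamma_0\le(T+1)(\rho+\theta)$. Apply
(\ref{e:sum}) to $g_t=h'(\hat\alpha_{t-1})\psi^2/T$, and add the
corresponding inequality for $V_t^B$. This gives
$$V\le2(T+1)(\rho+\theta)+CT\big(\sqrt{k\theta\Lambda V}+k\theta T\big).$$
Solving for $V$ proves the claim.
\vspace{0.2cm}

Put $y=k\theta T\Lambda$. By (\ref{e:tele}), (\ref{e:sum}) and Claim 2,
\begin{align}\label{e:pi}
|\pi_kg-\pi_0g|\le C\sqrt{y\rho}+Cy
\quad\text{for }g\in\{\psi,\psi^2\}.
\end{align}
In particular, $\pi_k\psi^2\le C(\rho+y)$.

It remains to compare $\pi_k$ with $Q_{D''}^+$. Under the latter, $a$ and
$b$ are independent given the exit memory. So a sample $\tilde a$ from the
conditional law of $a$ given that memory has the same joint law with
$(b,W_k)$ as $a$ has. It is a string of at most $N$ bits generated from the
memory. Therefore (P2) gives $I(a\wedge b\mid W_k)\le\theta N\le y$. By
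Lemma \ref{l:hell},
$$|Q_{D''}^+\psi-\pi_k\psi|\le2\sqrt{y\,\pi_k\psi^2}+y
\le C\sqrt{y\rho}+Cy.$$
Together with (\ref{e:pi}), this is (\ref{e:close}) with $z=C_0y$ for a
large enough $C_0$.\qed

\subsection{Proof of Theorem \ref{t:ci}}
Let $\kappa_j$ be the maximum of $\kappa(Q_D^+,K_D)$ over the blocks of
length $2^j$. Note that $\theta N\le\gamma$. By (\ref{e:leaf}), Lemma
\ref{l:hell} and Lemma \ref{l:kappa}(a),(b), we have
$\sqrt{\kappa_0}\le4\sqrt\gamma$.

Let $D$ have length $2^j$, $j\geq 1$, and halves $D',D''$. The entry state
of $D''$ is the exit state of $D'$. By Lemma \ref{l:drift}, its law under
$Q_{D''}^+$ is $2^{j-1}\gamma$-close to $Q_{D'}^+$. Parts (b) and (c) of
Lemma \ref{l:kappa} give
$$\kappa(Q_{D''}^+,K_{D'}K_{D''})
\le\big(\sqrt{\kappa_{j-1}}+4\sqrt{2^{j-1}\gamma}\big)^2+\kappa_{j-1}.$$
By part (d), the same bound holds for $\kappa(Q_{D''}^+G_D,K_D)$. By
(\ref{e:reduce}), Lemma \ref{l:hell} and part (b),
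$$\sqrt{\kappa_j}\le
\sqrt2\big(\sqrt{\kappa_{j-1}}+4\sqrt{2^{j-1}\gamma}\big)+4\sqrt\gamma.$$
Thus $\sqrt{\kappa_j/2^j}$ increases by at most $8\sqrt\gamma$ at each
level, and
\begin{align}\label{e:root}
\kappa_L\le64(L+1)^2R\gamma.
\end{align}

Put $\ell=\log(2Rn/\delta)$, and choose
$s=\lceil c_1Rn\delta^{-2}\ell^4\rceil$ with a constant $c_1\ge2$. Then
$L=O(\ell)$, $T=O(n\ell\log c_1)$ and $\Lambda=O(\ell\log c_1)$. So
(\ref{e:root}) gives $\kappa_L=O(\delta^2(\log c_1)^2/c_1)$. Fix $c_1$ so
that $\kappa_L\le\delta^2/2$. The memory (\ref{e:total}) is then of the
order (\ref{e:mem}).

For $D=(0,R]$ the entry state is deterministic, and $P=Q_D^-K_D$ is the
true law of the exit state. Let $Q=Q_D^+$. For any event $F$, take
$\phi=\delta\mathbf 1_F$ in (\ref{e:kappa}). By Hoeffding's lemma,
$$\delta Q(F)\le\kappa_L+\ln Pe^{\phi}
\le\delta^2/2+\delta P(F)+\delta^2/8.$$
Hence $P$ and $Q$ are within total variation distance $\delta$. Under $Q$
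the final states are independent given $E$.\qed

\subsection{Proof of Theorem \ref{t:key}}
Extend $Q$ to the keys by generating them from $A_R$ and $B_R$. Under $Q$
they are independent given $E$, and they agree with probability at least
$1-\ep-\delta$. Let $K_E$ be the most likely value of $K_A$ given $E$ under
$Q$. Since
$$\max_x Q(K_A=x\mid E)\ge\sum_xQ(K_A=x\mid E)\,Q(K_B=x\mid E),$$
we have $Q(K_E=K_A)\ge1-\ep-\delta$. Returning to $P$ costs at most another
$\delta$.

For the Corollary, take $\delta=(1-\ep-p)/3$. Security forces $m$ to be
smaller than (\ref{e:mem}). If $R,n\le m$, then
$\log(2Rn/\delta)=O(\log m)$ and the bound follows. Otherwise it is
trivial.\qed

\section{Discussion}
\subsection{Communication}
The work \cite{DQW23} also leaves a gap for the total communication, where
its protocol uses about $m^2/n^2$ bits. We do not close that gap. Our
result shows that $m^2/n^2$ is necessary, up to logarithmic factors, if the
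average message has length $\Omega(m)$. A protocol could, however, use very
many short rounds. These can be stored verbatim for a while, but Lemma
\ref{l:drift} charges for every round, because Claim 1 needs one side to be
silent. A version of that lemma which charges only for compressions would
be needed.

\subsection{Logarithmic factors}
We have not optimized the exponent $6$. Four of the logarithms come from
the dyadic schedule: one from the number of stored pieces, one from their
length, and two from (\ref{e:root}). The other two come from $T$ and
$\Lambda$. Whether memory $O(Rn^2)$ suffices for constant $\delta$ is open.

\section*{Appendix}
\noindent{\it Proof of Lemma \ref{l:copies}:}

By exchangeability, the $i$th quantity in the lemma equals
$I(X\wedge Y_{i+1}\mid W,Y_1,\dots,Y_i)$. These $s$ terms add up to
$I(X\wedge Y_1,\dots,Y_s\mid W)\le H(X)$.\qed
\vspace{0.2cm}

\noindent{\it Proof of Lemma \ref{l:reject}:}

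For each value $w$ of $W$, draw a list of $2^\lambda$ independent samples
from $\nu(\cdot\mid w)$. Let $\mathcal C$ be the collection of these lists,
independent of $(S,Y)$. Go through the list for $W$, accepting an entry $z$
with probability $2^{-\lambda}\bPr{Z=z\mid S}/\nu(z\mid W)$. Let $\sigma$
be the index of the first accepted entry, and $Z'$ the entry itself. If
none is accepted, put $\sigma=0$ and let $Z'$ be a new symbol.

Given $(S,Y)$, and averaging over $\mathcal C$, each trial accepts the
value $z$ with probability $2^{-\lambda}\bPr{Z=z\mid S}$. So $Z'$ is a copy
of $Z$, erased independently with probability
$(1-2^{-\lambda})^{2^\lambda}\le1/2$. Consequently,
$$\tfrac12I(Z\wedge Y\mid W)\le I(Z'\wedge Y\mid W)
\le I(\sigma\wedge Y\mid W,\mathcal C).$$
For each value of $\mathcal C$, the index $\sigma$ is a string of
$\lambda+1$ bits generated from $S$. The right side is therefore at most
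$\theta(\lambda+1)\le2\theta\lambda$.\qed
\vspace{0.2cm}

\noindent{\it Proof of Lemma \ref{l:hell}:}

Let $d=\sqrt Q-\sqrt{Q'}$. By Jensen's inequality,
$$D(Q\|Q')\ge-2\ln\sum\sqrt{QQ'}\ge\sum d^2.$$
Since $Q-Q'=2d\sqrt Q-d^2$, the Cauchy--Schwarz inequality gives
(\ref{e:close}). The sum $\sum d^2$ is symmetric in $Q$ and $Q'$.\qed
\vspace{0.2cm}

\noindent{\it Proof of Lemma \ref{l:kappa}:}

Write $\phi^-=\ln Ke^\phi$, which takes values in $[0,1]$.

(a) Jensen's inequality gives $K\phi\le\phi^-$, with equality for constant
$\phi$.

(b) Let $\kappa=\kappa(Q,K)$, $\psi=\phi-\phi^-$ and
$x=\kappa-Q\psi\ge0$. Then $|\psi|\le1$ and $Ke^\psi=1$, so
$$\ln Ke^{\psi/2}\le Ke^{\psi/2}-1
=-\tfrac12K(e^{\psi/2}-1)^2\le-\tfrac1{13}K\psi^2.$$
Using the function $(\phi+\phi^-)/2$ in (\ref{e:kappa}), we get
$\frac12Q\psi+\frac1{13}Q[K\psi^2]\le\kappa$. That is,
$Q[K\psi^2]\le\frac{13}2(\kappa+x)$. Using the function $\psi^2$ in
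(\ref{e:kappa}), we get
$$Q\psi^2\le\kappa+(e-1)Q[K\psi^2]\le13(\kappa+x).$$
Therefore, by (\ref{e:close}) and $2\sqrt{13zx}-x\le13z$,
\begin{align}\nn
Q'\psi&\le\kappa-x+2\sqrt{13z(\kappa+x)}+z\\\nn
&\le\kappa+8\sqrt{z\kappa}+14z\le(\sqrt\kappa+4\sqrt z)^2.
\end{align}

(c) Given $\phi$, let $\phi_1=\ln K_2e^\phi$. Then
$$\phi-\ln K_1K_2e^\phi=(\phi-\phi_1)+(\phi_1-\ln K_1e^{\phi_1}).$$
Take expectations under $Q$.

(d) Given $\phi$, let $\phi_1=\ln Ge^\phi$. Then $G\phi\le\phi_1$ and
$\ln KGe^\phi=\ln Ke^{\phi_1}$, so the value of $\phi$ for $(QG,KG)$ is at
most that of $\phi_1$ for $(Q,K)$.\qed

\end{document}
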